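\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\begin{document}
\title{Zipf avalanches in self-organized media:\\
An exact solution on adaptive directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, the local adaptation rule of Kamp and Bornholdt brings a
directed network close to its percolation transition. We solve their model
exactly for large degree, with one change: activating inputs take priority
over inhibiting ones. We prove that a sparse supercritical random network
becomes critical for every adaptation probability and every averaging time.
No closure approximation or imposed separation of time scales is needed.
The state reached is not that of mean-field percolation. Avalanches exceed
size $s$ with probability $\sim A/\ln s$, so that their exponent is $1$
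instead of $3/2$. The amplitude $A$, the final density of links, and the
response to adding or removing links are found explicitly. For scale-free
in-degrees, avalanches are finite if and only if the degree exponent is at
least $3$.
\end{abstract}
\maketitle

A network of neurons or immune cells has to pass signals over long distances
without being overrun by them. Self-organized criticality (SOC) \cite{btw}
suggests how such a balance can arise without outside control. In adaptive
networks it is kept in the links, which change in response to the dynamics
they carry \cite{christensen,br}. Kamp and Bornholdt \cite{kb} gave a
particularly simple example. An active site compares its mean activity with
that of its neighbors and switches one inlink between activating and
inhibiting. In their simulations, on graphs of degree $d$, the fraction of
activating links settled near the percolation value $1/d$, and two measures of
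avalanche size showed exponents $1.43$ and $1.33$. Such data leave open
whether the rule produces an exactly critical network, and whether that
network resembles a critical random graph.

Later work has added numerical evidence for related rules
\cite{rybarsch,landmann} and has analyzed the role of feedback loops
\cite{macarthur}. The closest analytical theory is that of Droste, Do, and
Gross \cite{droste}, in which firing nodes lose inlinks. It locates the steady
state at the critical point within a pair approximation with Poisson degrees,
after two rate parameters are sent to zero. Solvable mean-field models of SOC,
such as the self-organized branching process \cite{sobp} and the forest fire
on the complete graph \cite{rt,cry}, have the size exponent $3/2$ of critical
percolation. Power-law avalanches have also been proved for one-dimensional
activated random walk \cite{arw}, where the graph is fixed. Exponents below
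$3/2$ are known to occur in decomposable branching processes \cite{fn}:
Sornette, Lippiello, and Petrillo \cite{sornette} obtain $1+2^{-k}$ for a
directed chain of $k$ populations, each of which is tuned to criticality.

In this paper we follow the adaptation rule of Ref.~\cite{kb} rigorously to
its final state, keeping all correlations that it writes into the network.
These correlations change the universality class. The network arranges itself
into a continuum of nearly critical layers, and its avalanches have the Zipf
exponent $1$, which no finite chain attains. Our tools are local weak
convergence \cite{as} and min--max labels like those that define the ponds of
invasion percolation and minimal spanning trees \cite{aghs,ab,nt}. We then
reduce a generating function to a differential equation, as is done for
growing networks \cite{callaway,dms}, where a squared logarithm also appears
at the critical point.

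Consider finite simple $d$-regular graphs $H$ with $d\to\infty$, in which two
distinct sites have at most $\kappa=o(d)$ common neighbors. The one-mismatch
graph \cite{brede,kb} joins each of the $N=2^n$ binary strings to its
complement and to the one-bit mutants of the complement. It has $d=n+1$ and
$\kappa=2$. Every edge of $H$ carries two opposite links, each of them
activating or inhibiting. Initially every site independently draws a number
$K_d\le d$ and makes a uniformly chosen set of $K_d$ inlinks activating. We
assume that $K_d\to K$ in distribution, that $\EE K_d\to\EE K$, and that
\begin{equation}
1<\EE K<\infty,\qquad \PP(K=0)>0 .
\end{equation}
Links that are independently activating with probability $\vartheta=c/d$,
$c>1$, give a Poisson variable $K$ of mean $c$.

Call a site \emph{supported} if it has an activating inlink from an active
site. All sites start out active, and the following step is repeated.
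\begin{enumerate}
\item Select a site $i$ at random. If it is inactive, the step ends.
\item Otherwise $i$ fires:
\begin{itemize}
\item the targets of its activating links become active;
\item the targets of its inhibiting links become inactive, unless they were
supported at the start of the step.
\end{itemize}
\item With probability $p$, site $i$ compares its mean activity over the last
$T$ steps, the present state included, with the average of this quantity over
its neighbors:
\begin{itemize}
\item if its own value is larger, it \emph{prunes}, making a random activating
inlink inhibiting;
\item otherwise it \emph{gains}, making a random inhibiting inlink activating.
\end{itemize}
If there is no such link, nothing changes.
\end{enumerate}
Any number of steps without rule 3 may come first. The exception for supported
sites is our only change to the rules of Ref.~\cite{kb}, where the most recent
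signal always wins. We also treat a \emph{blind} variant, in which the site
picks one of all its $d$ inlinks and sets it to the desired sign.

Let $F$ be the final network of activating links, and $\vartheta_{eq}$ their
fraction. An avalanche is measured as in Ref.~\cite{kb}, by running rules 1
and 2 on $F$ from a single active site $o$, chosen uniformly. Its size $S$ is
the number of sites ever active.

To state the solution, let $K(t)$ be the Markov chain that starts at $K$ and
jumps from $k\ge1$ to $k-1$ at rate $\omega_k=1$, or $\omega_k=k$ in the blind
variant. It describes a site that prunes regardless of activity. Let
$G_t(z)=\EE z^{K(t)}$. The mean $m(t)=G_t'(1)$ decreases through $1$ at a
unique time $t_c$. Let $\rho(t)$ be the largest solution in $[0,1]$ of
\begin{equation}\label{rho}
1-\rho=G_t(1-\rho),
\end{equation}
and put
\begin{align*}
b(t)&=G_t'(1-\rho(t)),\\
f(t)&=\sum_{k\ge1}\omega_k\,\PP(K(t)=k)\,(1-\rho(t))^{k-1}.
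\end{align*}
For $t<t_c$, strict convexity of $G_t$ gives $0<\rho<1$ and $0<b<1$. The
master equation of $K(t)$ gives $\partial_tG_t(z)=\rho f$ at $z=1-\rho$. By the
implicit function theorem $\rho$ is smooth on $[0,t_c)$, with
\begin{equation}\label{rhodot}
(1-b)\,\dot\rho=-\rho f<0 .
\end{equation}
As $t\uparrow t_c$ we have $\rho\to0$, since $G_{t_c}$ has no fixed point
below $1$, and $b\to1$ by dominated convergence. For $t\ge t_c$, $\rho=0$.
With $x_0=\rho(0)$ we can therefore define a continuous function $g$ on
$[0,x_0]$ by
\begin{equation}
g(\rho(t))=1-b(t),\qquad 0\le t\le t_c .
\end{equation}

Now consider a branching process with types $x\in(0,x_0]$. An individual of
type $x$ has a Poisson number of children of its own type, with mean $1-g(x)$.
Independently, it has children whose types form a Poisson process on $(0,x)$
of intensity
\begin{equation}\label{nu}
\nu(dy)=\frac{(y\,g(y))'}{y}\,dy .
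\end{equation}
The type $X$ of the ancestor is the smaller of $x_0$ and a uniform number in
$(0,1)$. Let $Z$ be the total population, and set
\begin{equation}
\sigma^2=\mathrm{Var}\,K(t_c),\quad
A=\sigma^2\EE X=\sigma^2\Big(x_0-\frac{x_0^2}{2}\Big).
\end{equation}
We prove the following for both variants and for all $0<p\le1$ and $T\ge1$,
which may depend on $d$ in any way.
\begin{enumerate}
\item[(i)] The links change only finitely often. As $d\to\infty$,
$\PP(S=s\,|\,F)\to\PP(Z=s)$ for every $s$, and
\begin{equation}\label{cinf}
d\,\vartheta_{eq}\to c_\infty
=1+\int_0^{x_0}\frac{(1-y)\,g(y)}{y}\,dy>1,
\end{equation}
both in probability.
\item[(ii)] Suppose $\EE K^{2+\eta}<\infty$ for some $0<\eta\le1$. Then $Z$ is
almost surely finite, and for $s\to\infty$ and fixed $\lambda>1$,
\begin{align}
\PP(Z>s)&\sim\frac{A}{\ln s},\label{tail}\\
\PP(s<Z\le\lambda s)&\sim\frac{A\ln\lambda}{\ln^2s}.\label{bins}
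\end{align}
In logarithmic bins the size distribution is thus $A/(s\ln^2s)$.
\item[(iii)] Under the same assumption, $F$ lies exactly at a percolation
threshold. Take $d\to\infty$ first and then $\delta\to0$. If inhibiting links
are independently made activating with probability $\delta/d$, infinite
avalanches have probability $P_\delta\sim A/\ln(1/\delta)$. If activating
links are independently made inhibiting with probability $\delta$, the mean
avalanche size is finite and $\sim A/(2\delta^2)$.
\item[(iv)] If $\PP(K=k)\asymp k^{-\alpha}$ for large $k$, with $\alpha>2$,
then $Z$ is almost surely finite if and only if $\alpha\ge3$.
\end{enumerate}
Here $\sim$ means that the ratio tends to $1$, and $\asymp$ that it stays
between positive constants.

We begin the proof of (i) by showing that $T$ drops out. At all times,
every inactive site is unsupported. This holds initially. While it holds, no
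site can be switched on, only unsupported sites are switched off, and only
active sites gain links, so it continues to hold. The active set therefore
only shrinks. An active site has mean activity $1$, and it takes the pruning
branch of rule 3 exactly when some neighbor is inactive. At each site all
gains thus precede all prunings, and the links change only finitely often.

Call a site \emph{regular} if it never takes the gaining branch. Two adjacent
sites that start without activating inlinks are both regular, because the
first of them to gain would just have switched off the other. They are never
supported. Any neighbor of either one is then regular too, since after firing
it always has an inactive neighbor. In particular, a site is regular if it and
all its neighbors each have a neighbor with $K_d=0$. Hence
\begin{equation}\label{regular}
\PP(i\text{ is not regular})\le(d+1)\,\PP(K_d>0)^d,
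\end{equation}
which is exponentially small in $d$.

Next let us compare the network with one that is pruned unconditionally. We
select each site at the times of an independent Poisson process of rate $1/p$,
with $t=0$ when rule 3 starts. The coin of rule 3 is tossed at every
selection, even of an inactive site, and a success is called an
\emph{attempt}. Attempts occur at rate $1$. Each site ranks its $d$ inlinks at
random and always prunes the lowest activating one. This gives the correct
dynamics, because the ranking is not consulted until all gains are over. If
$e$ is the $k$th lowest of the initially activating inlinks of a site, let
$U_e$ be the time of that site's $k$th attempt. In the blind variant we select
at rate $d/p$, and $U_e$ is the first attempt that picks $e$.

Let $R_t$ consist of the initially activating links with $U_e>t$. The inlinks
of different sites in $R_0$, with their marks $U_e$, are independent, and their
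law involves neither $p$ nor $T$. In the true dynamics, a link of $R_0$ stays
activating at least until $U_e$. While a regular site is active, its
activating inlinks are exactly those of $R_t$. If $\zeta_i\in[0,\infty]$
denotes the time at which $i$ is switched off, a regular site $i$ therefore
keeps precisely the inlinks with $U_e>\zeta_i$.

To locate $\zeta_i$, put $\tau_i^{(0)}=\infty$ and
\begin{equation}\label{minmax}
\tau_i^{(r+1)}=\max_{(j\to i)\in R_0}\min\big(U_{ji},\tau_j^{(r)}\big),
\end{equation}
where an empty maximum is $0$. These labels decrease with $r$ to limits
$\tau_i$, which obey the same recursion. Every site with $\tau_i>t$ has an
inlink in $R_t$ from another such site, so none of them can be the first to be
switched off by time $t$. Thus
\begin{equation}\label{lower}
\zeta_i\ge\tau_i .
\end{equation}

We need two facts about the ball $B_\ell(o)$ of fixed radius $\ell$ in $R_0$,
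with directions ignored. First, explore it one site at a time. A site points
to each unexplored neighbor independently with probability $(\EE K+o(1))/d$.
Such a neighbor has a size-biased number of inlinks, and the link just found
has a uniform position among them. The laws of $K_d$ and of its size-biased
version converge in total variation. Each new site is asymptotically uniform
among the $d$ neighbors of its predecessor. It equals a given earlier site
with probability $O(1/d)$, and it is adjacent in $H$ to a given earlier site
other than its predecessor with probability $O(\kappa/d)$.

So the marked ball converges in total variation to a ball in a random tree
$\mathcal T$. In $\mathcal T$ the sites upstream of the root form a
Galton--Watson tree with offspring $K$, and every site has a Poisson number of
further outlinks. With probability tending to $1$, no other edge of $H$ joins
two sites of the ball. Balls around two independent roots are asymptotically
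independent, and so are upstream explorations of bounded depth from any fixed
number of distinct sites. On $\mathcal T$, iteration of Eq.~(\ref{rho}) gives
$\PP(\tau_o^{(r)}>t)\downarrow\rho(t)$. Since $\rho$ is continuous,
$\PP(\tau_o>t)=\rho(t)$ there.

Second, for any random set $W$ of sites and any $C$,
\begin{equation}\label{rare}
\begin{split}
\PP(B_\ell(o)\cap W\ne\emptyset)\le{}&\PP(|B_{2\ell}(o)|>C)\\
&+C\,\PP(o\in W).
\end{split}
\end{equation}
Indeed, if $|B_{2\ell}(o)|\le C$ and $v\in B_\ell(o)$, then
$|B_\ell(v)|\le C$, and such a $v$ accounts for at most $C$ roots. A property
that is unlikely at $o$ is therefore unlikely anywhere in the ball.

On the finite graph, $\tau_o$ depends on directed cycles that the tree does
not see. We show that nevertheless, for every $t\ge0$,
\begin{equation}\label{local}
\lim_{r\to\infty}\limsup_{d\to\infty}\,
\PP\big(\tau_o\le t<\tau_o^{(r)}\big)=0 .
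\end{equation}
It suffices to prove $\liminf_d\PP(\tau_o>t)\ge\rho(t)$ for $t<t_c$. Fix large
integers $k_0,M$ and a small $\varepsilon>0$. Explore $R_t$ upstream from $o$
for at most $Md$ steps. Each step reveals the inlinks of one waiting site and
follows $k_0$ of them chosen at random, or all if there are fewer. Call the
site crowded if more than $\varepsilon d$ of its neighbors have already been
discovered. If there are $J$ crowded sites, inclusion--exclusion gives
\[
J\varepsilon d-\tbinom J2\kappa\le1+k_0Md .
\]
This fails for $J=\lceil2k_0M/\varepsilon\rceil$ and large $d$. So the number
of crowded sites is bounded, and none occurs in the first
$(\varepsilon d-1)/k_0$ steps.

At any other site, all links followed lead to new sites with probability at
least $1-k_0\varepsilon$. For large $d$, the numbers of new sites then
dominate independent copies of a variable $Y$, which equals $\min(K(t),k_0)$
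with probability $1-2k_0\varepsilon$ and $0$ otherwise. By the choice of $k_0$
and $\varepsilon$, the Galton--Watson process with offspring $Y$ survives with
a probability $\tilde\rho$ as close to $\rho(t)$ as we like. With probability
$\tilde\rho$ the walk $1+\sum(Y-1)$ stays positive and tends to infinity. The
number of waiting sites is at least this walk minus $k_0$ per crowded site.
The exploration therefore lasts $Md$ steps with probability at least
$\tilde\rho-o(1)$.

Each site $u\ne o$ was found through some link $u\to v$. When the inlinks of
$u$ are revealed, $v\to u$ is among them with conditional probability
$(m(t)+o(1))/d\ge1/d$. This closes a cycle upstream of $o$ and forces
$\tau_o>t$. Hence $\liminf_d\PP(\tau_o>t)\ge\tilde\rho-e^{-M}$, which proves
(\ref{local}). Applied on a finite grid in $[0,t_c]$, it also shows that
$\tau_o^{(r)}-\tau_o\to0$ in probability in the same double limit.

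We can now see why no separation of time scales has to be imposed. Fix
$0\le t_1<t_2<t_c$. Suppose that a site $v$ has an inlink $j\to v$ with
$t_1<U_{jv}\le t_2<\tau_j$. By (\ref{lower}) it is supported until $U_{jv}$,
so it fires at that time. Take any fixed number of random neighbors $v$ of
$o$, each of which is a uniform site. By (\ref{rare}) and (\ref{local}) we may
replace $\tau_j$ by $\tau_j^{(r)}$ with a small error. These events are thus
asymptotically independent, with a common positive limiting probability. As
the number of neighbors is arbitrary, some neighbor of $o$ fires during
$(t_1,t_2]$ with probability tending to $1$.

Fix $r$, $t$, and $\delta>0$ with $t+r\delta<t_c$. By (\ref{regular}) and
(\ref{rare}), with probability tending to $1$ every site of $B_r(o)$ is regular
and has a neighbor firing in each interval $(t+(l-1)\delta,t+l\delta]$,
$1\le l\le r$. Then any $u\in B_{r-l}(o)$ with $\tau_u^{(l)}\le t$ is inactive
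at time $t+l\delta$. This follows by induction on $l$: all inputs of $u$ in
$R_t$ have $\tau^{(l-1)}\le t$ and are off by time $t+(l-1)\delta$, and the
next signal switches $u$ off. (For $l=1$ there are no such inputs.) Letting
$t$ run over the multiples of $\delta$ and then $\delta\to0$, we find that
the probability of an inlink $e$ of $o$ with
\begin{equation}\label{late}
\tau_o^{(r)}<\min(U_e,t_c),\qquad U_e\le\zeta_o
\end{equation}
tends to zero as $d\to\infty$.

Let $F^{(r)}$ consist of the links $j\to i$ of $R_0$ with
$U_{ji}>\tau_i^{(r)}$, and suppose that $o$ is regular. An inlink of $o$ in
$F^{(r)}\setminus F$ requires (\ref{late}) or $\tau_o^{(r)}\ge t_c$. An inlink
$e$ in $F\setminus F^{(r)}$ has $\tau_o<U_e\le\tau_o^{(r)}$ by (\ref{lower}).
By (\ref{minmax}), some input $j$ of $o$ then has
$\tau_j<U_e\le\tau_j^{(r-1)}$. Either $\tau_j^{(r-1)}-\tau_j>\delta$, which is
unlikely by (\ref{rare}) and (\ref{local}), or $U_e$ lies within $\delta$
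below $\tau_j^{(r-1)}$. On $\mathcal T$ the latter event has probability at
most $\EE\min(1,K^2\delta)$, because $U_e$ has density at most $1$ and is
independent of $\tau_j^{(r-1)}$.

So $F$ and $F^{(r)}$ have the same inlinks at $o$ with probability tending to
$1$, as $d\to\infty$ and then $r\to\infty$. By (\ref{rare}) this holds
throughout any fixed ball, and by (\ref{regular}) no gained link leaves the
ball. Now $F^{(r)}$ is a local function of the marks, and on $\mathcal T$ it
increases to
\begin{equation}\label{limit}
F^{(\infty)}=\{\,j\to i:\ U_{ji}>\tau_i\,\}.
\end{equation}
The neighborhood of $o$ in $F$ therefore converges in law to that of the root
in $F^{(\infty)}$. With two independent roots, Chebyshev's inequality gives
convergence in probability of the frequency of each neighborhood.

Let us identify what lies downstream of the root. Consider the root or a
downstream site $j$ of $\mathcal T$, with $\tau_j=t$. An outlink $j\to i$
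carries a mark $U$ and a number $\tau'$, the maximum of $\min(U_{ki},\tau_k)$
over the other inlinks of $i$. The pairs $(U,\tau')$ form a Poisson process,
independent of everything revealed before. Its intensity $\mu$ is the expected
number of inlinks of a typical site with the given values. Since
$\tau_i=\max(\tau',\min(U,t))$, the link belongs to $F^{(\infty)}$ exactly when
$U>\max(\tau',t)$, and then $\tau_i=\max(\tau',t)$.

The condition $\tau'\le t$ says that all other inlinks present at time $t$ come
from sites with $\tau\le t$. Counting the links present at $t$, and those
removed up to $t$, we get
\begin{align*}
\mu(\tau'\le t<U)&=b(t),\\
\mu(\tau'<U\le t)&=\int_0^tf(u)\,du .
\end{align*}
The first line is the mean number of children with the same label as $j$.
The sum of both lines is $\mu(\tau'\le t,\,\tau'<U)$. Children with a later
label therefore have the intensity
\[
db+f\,dt=-dg-g\,\frac{d\rho}{\rho}=-\frac{d(\rho g)}{\rho},
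\]
where we used (\ref{rhodot}). With the type $x=\rho(\tau)$ this is
Eq.~(\ref{nu}), and the type of the root has the law of $X$. In particular
$\nu$ is a positive measure of mass at most $\EE K$.

It remains to relate this tree to the avalanche. Suppose that the sites
downstream of $o$ form, to depth $s+1$, a tree with no further edges of $H$
and no reverse activating links. As long as activity stays within depth $s$, a
site can be inhibited only by its children, which are inactive until it has
fired. So each site reached does fire, and $\min(S,s+1)$ equals the number of
downstream sites, including $o$, truncated at $s+1$. This is true with or
without the priority of activation.

An individual of type $x$ has on average
\begin{equation}\label{gtilde}
1-g(x)+\nu((0,x))=1+\tilde g(x)
\end{equation}
children, where $\tilde g(x)=\int_0^xg(y)\,dy/y$. Averaging over $X$ gives
$c_\infty$. The mean outdegree $d\,\vartheta_{eq}$ converges to this value,
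since outdegrees in $F$ are bounded by the binomial ones of $R_0$, apart from
a contribution that vanishes by (\ref{regular}). This completes the proof of
(i).

We now turn to the size of avalanches. For $h>0$ let
$q(x)=q_h(x)=1-\EE(e^{-hZ}\,|\,X=x)$, and write $\phi(q)=-\ln(1-q)-q$. The
Poisson offspring law gives
\begin{equation}\label{integral}
\phi(q(x))+g(x)\,q(x)=h+\int_0^xq\,d\nu .
\end{equation}
The left side has a positive derivative in $q$, and the right side is
continuous in $x$. So $q$ is continuous, and hence continuously differentiable
for $x>0$. Its limit at $0$ obeys $\phi(q(0))=h$, so that $q(0)\sim\sqrt{2h}$.
Differentiation gives $[q/(1-q)+g]\,q'=qg/x$. In terms of $w=x/q$ and
$D=q+(1-q)g$, this reads
\begin{equation}\label{ode}
(\ln q)'=\frac{(1-q)\,g}{xD},\qquad w'=\frac1D ,
\end{equation}
with $w(0)=0$ and $\max(q,g)\le D\le q+g$.

We need $g$ near zero. Integration by parts and Eq.~(\ref{rho}) give, for
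$x=\rho(t)$,
\begin{equation}\label{gint}
g(x)=\frac1x\int_0^xy\,G_t''(1-y)\,dy .
\end{equation}
Under the assumption of (ii),
$0\le G_t''(1)-G_t''(1-y)\le y^\eta\,\EE K^{2+\eta}$. Moreover $G_t''(1)$ is
Lipschitz in $t$ and equals $\sigma^2>0$ at $t_c$. We also have
$m(t)-1\le m(t)-b(t)\le x\,\EE K^2$, while $-\dot m\ge\PP(K(t_c)\ge1)>0$. Thus
$t_c-t=O(x)$, and
\begin{equation}\label{gsmall}
g(x)=\gamma x+O(x^{1+\eta}),\qquad\gamma=\sigma^2/2 .
\end{equation}

The two equations (\ref{ode}) combine to
\[
\ln\frac{q(x)}{q(0)}-\gamma w(x)
=\int_0^x\frac{(1-q)\,g/y-\gamma}{D}\,dy .
\]
The numerator is $O(y^\eta+q)$, so the integrand is $O(y^{\eta-1})$ uniformly
in $h$. Consequently
\begin{equation}\label{lambert}
\gamma w_h(x)+\ln w_h(x)=\ln\frac{x}{\sqrt{2h}}-I_h(x),
\end{equation}
with $I_h(x)$ bounded uniformly in $x$ and small $h$. For fixed $x$ and
$h\to0$ it follows that $w_h\sim\sigma^{-2}\ln(1/h)$. Thus $q_h\to0$, which
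shows that $Z$ is finite. By dominated convergence, $I_h(x)$ then has a limit.

Subtract (\ref{lambert}) at $\lambda h$ from the same equation at $h$. The
difference $w_h-w_{\lambda h}\ge0$ is seen to be uniformly bounded and to tend
to $\sigma^{-2}\ln\lambda$. For $x\ge h^{1/4}$, both $w_h$ and $w_{\lambda h}$
exceed a fixed positive multiple of $\ln(1/h)$, and smaller types have
probability only $h^{1/4}$. We may therefore average $q_h=x/w_h$ and
$q_{\lambda h}-q_h=x(w_h-w_{\lambda h})/(w_hw_{\lambda h})$ by dominated
convergence. For $Q(h)=1-\EE e^{-hZ}$ the result is
\begin{equation}\label{Q}
Q(h)\sim\frac{A}{\ln(1/h)},\quad
Q(\lambda h)-Q(h)\sim\frac{A\ln\lambda}{\ln^2h}.
\end{equation}

Since $Q$ is concave, the increment lies between $(\lambda-1)hQ'(\lambda h)$
and $(\lambda-1)hQ'(h)$. Letting $\lambda\downarrow1$ yields
$\EE(Ze^{-hZ})=Q'(h)\sim A/(h\ln^2h)$. Karamata's Tauberian theorem
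\cite{feller} states that a measure on $[0,\infty)$ with Laplace transform
$\sim L(1/h)/h$, where $L$ varies slowly, gives mass $\sim sL(s)$ to $[0,s]$.
Hence $V(s)=\EE(Z;\,Z\le s)\sim As/\ln^2s$. Inserting this into
\[
\PP(s<Z\le s')=\frac{V(s')}{s'}-\frac{V(s)}{s}
+\int_s^{s'}\frac{V(u)}{u^2}\,du
\]
with $s'=\lambda s$ and with $s'\to\infty$ proves (ii).

Criticality can also be tested directly, by perturbing $F$ as in (iii). The
added or deleted links are independent marks that can be included in the
exploration, so the convergence proved above still applies. Each added link
leads to an independent copy of the branching process. These copies form a
Galton--Watson process whose offspring is Poisson with random mean $\delta Z$.
Its survival probability satisfies $P_\delta=Q(\delta P_\delta)$, and it is
positive because $\EE Z=\infty$. As $P_\delta\le Q(\delta)\to0$,
Eq.~(\ref{Q}) gives
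\[
P_\delta\ln(1/\delta)+P_\delta\ln(1/P_\delta)\to A,
\]
and the second term vanishes.

After deletions, the mean size $\chi(x)$ from an ancestor of type $x$ is the
smallest nonnegative solution of
\[
[\delta+(1-\delta)g(x)]\,\chi(x)=1+(1-\delta)\int_0^x\chi\,d\nu .
\]
With $\delta'=\delta/(1-\delta)$, differentiation shows that
\[
\chi(x)=\frac1\delta\exp\int_0^x\frac{g(y)\,dy}{y\,(\delta'+g(y))}
\]
is a bounded solution. By Gronwall's inequality there is no smaller one. The
integrand differs from $\gamma/(\delta'+\gamma y)$ by
\[
\frac{\delta'\,(g/y-\gamma)}{(\delta'+g)(\delta'+\gamma y)},
\]
which is $O(y^{\eta-1})$ uniformly in $\delta$ and tends to zero pointwise.
Therefore $\chi(x)\sim(1+\gamma x/\delta')/\delta$ uniformly in $x$. This gives
$\EE\chi(X)\sim\gamma\,\EE X/\delta^2=A/(2\delta^2)$ and proves (iii). In
ordinary mean-field percolation the two responses would be of order $\delta$
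and $1/\delta$.

Finally, let us treat scale-free degrees, whose study was proposed in
Ref.~\cite{kb}. Let $\PP(K=k)\asymp k^{-\alpha}$. Then
$G_t''(1-y)\asymp G_0''(1-y)$ for small $y$, uniformly in $t\le t_c$. For
$\omega_k=1$ this holds because, for $k\ge1$,
\[
e^{-t}\,\PP(K=k)\le\PP(K(t)=k)\le\sup_{l\ge k}\PP(K=l).
\]
In the blind variant it follows from $G_t(1-y)=G_0(1-e^{-t}y)$.
Equation~(\ref{gint}) now gives $g\asymp x^{\alpha-2}$ for $2<\alpha<3$ and
$g\asymp x\ln(1/x)$ for $\alpha=3$. The case $\alpha>3$ is covered by (ii).

As $h\downarrow0$, $q_h(x)$ decreases to the survival probability $q_0(x)$.
From (\ref{ode}),
\begin{equation}\label{sandwich}
\int_0^x\frac{dy}{q_h+g}\le\frac{x}{q_h(x)}\le\int_0^x\frac{dy}{g}.
\end{equation}
For $\alpha<3$ the right side is finite, so $q_0(x)>0$. For $\alpha=3$ we use
that $q_0$ is nondecreasing in $x$, again by (\ref{ode}).
Equations~(\ref{gtilde}) and (\ref{integral}) then give
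$q_0^2/2\le\phi(q_0)\le q_0\tilde g$, that is,
$q_0\le2\tilde g\asymp x\ln(1/x)$. By monotone convergence the left side of
(\ref{sandwich}) diverges, and $q_0=0$. This proves (iv).

For the blind variant with Poisson $K$, the solution is elementary:
\[
g(x)=1+\frac{(1-x)\ln(1-x)}{x}=\sum_{k\ge1}\frac{x^k}{k(k+1)},
\]
with $\sigma^2=1$ and $x_0=1-e^{-cx_0}$. As $c\to\infty$, the initial
condition is forgotten. We obtain $A\to1/2$ and
\[
c_\infty\to1+\sum_{k\ge1}\frac1{k^2(k+1)^2}=\frac{\pi^2}{3}-2\approx1.29 .
\]

To summarize, a local comparison of activities provably takes a directed
network to a percolation threshold, whatever the values of $p$ and $T$. The
final network remembers the order in which its sites fell silent. Avalanches
run from earlier layers to later ones, each closer to criticality than the
one before, and this produces the law $1/(s\ln^2s)$. Pruning that ignores
activity and is stopped by hand at $t_c$ would leave a critical Poisson
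branching process, with exponent $3/2$. The density of links is a poor guide
to this state. A site has $c_\infty>1$ activating outlinks on average,
although avalanches are finite. On the one-mismatch graph,
$\vartheta_{eq}-1/(n+1)\sim(c_\infty-1)/\log_2N$, which decays more slowly
than a power of $N$ such as the one fitted in Ref.~\cite{kb}.

Our proof needs the priority of activation, which makes the active set shrink
monotonically. It does not decide what happens when the most recent signal
wins during adaptation, and it does not cover noisy links or an initial
$\vartheta$ that stays fixed as $d$ grows. The solution does suggest a
question for those cases. The function $1/(s\ln^2s)$ has the local exponent
$1+2/\ln s$, which falls only from $1.43$ to $1.29$ between $s=10^2$ and
$s=10^3$. It would be worth testing whether exponents measured somewhat below
$3/2$ in adaptive networks drift towards $1$ as the systems grow.

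\begin{thebibliography}{99}

\bibitem{btw}
P.~Bak, C.~Tang, and K.~Wiesenfeld,
Phys. Rev. Lett. {\bf 59}, 381 (1987).

\bibitem{christensen}
K.~Christensen, R.~Donangelo, B.~Koiller, and K.~Sneppen,
Phys. Rev. Lett. {\bf 81}, 2380 (1998).

\bibitem{br}
S.~Bornholdt and T.~Rohlf,
Phys. Rev. Lett. {\bf 84}, 6114 (2000).

\bibitem{kb}
C.~Kamp and S.~Bornholdt,
arXiv:cond-mat/0210410 (2002).

\bibitem{rybarsch}
M.~Rybarsch and S.~Bornholdt,
PLoS ONE {\bf 9}, e93090 (2014).

\bibitem{landmann}
S.~Landmann, L.~Baumgarten, and S.~Bornholdt,
arXiv:2009.11781 (2020).

\bibitem{macarthur}
B.~D. MacArthur, R.~J. S\'anchez-Garc\'{\i}a, and A.~Ma'ayan,
Phys. Rev. Lett. {\bf 104}, 168701 (2010).

\bibitem{droste}
F.~Droste, A.-L. Do, and T.~Gross,
J. R. Soc. Interface {\bf 10}, 20120558 (2013).

\bibitem{sobp}
S.~Zapperi, K.~B. Lauritsen, and H.~E. Stanley,
Phys. Rev. Lett. {\bf 75}, 4071 (1995).

\bibitem{rt}
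B.~R\'ath and B.~T\'oth,
Electron. J. Probab. {\bf 14}, 1290 (2009).

\bibitem{cry}
E.~Crane, B.~R\'ath, and D.~Yeo,
Ann. Probab. {\bf 49}, 2031 (2021).

\bibitem{arw}
C.~Hoffman, T.~Johnson, M.~Junge, and J.~Meisel,
arXiv:2605.00207 (2026).

\bibitem{fn}
For this class of processes see J.~Foster and P.~Ney,
Sankhy\=a A {\bf 38}, 28 (1976).

\bibitem{sornette}
D.~Sornette, E.~Lippiello, and G.~Petrillo,
arXiv:2608.21421 (2026).

\bibitem{as}
D.~Aldous and J.~M. Steele,
in {\em Probability on Discrete Structures}, edited by H.~Kesten
(Springer, Berlin, 2004), pp.~1--72.

\bibitem{aghs}
O.~Angel, J.~Goodman, F.~den Hollander, and G.~Slade,
Ann. Probab. {\bf 36}, 420 (2008).

\bibitem{ab}
L.~Addario-Berry,
arXiv:1301.1667 (2013).

\bibitem{nt}
A.~Nachmias and P.~Tang,
arXiv:2207.09305 (2022).

\bibitem{callaway}
D.~S. Callaway, J.~E. Hopcroft, J.~M. Kleinberg, M.~E.~J. Newman, and
S.~H. Strogatz,
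Phys. Rev. E {\bf 64}, 041902 (2001).

\bibitem{dms}
S.~N. Dorogovtsev, J.~F.~F. Mendes, and A.~N. Samukhin,
Phys. Rev. E {\bf 64}, 066110 (2001).

\bibitem{brede}
M.~Brede and U.~Behn,
Phys. Rev. E {\bf 64}, 011908 (2001).

\bibitem{feller}
W.~Feller,
{\em An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd ed. (Wiley, New York, 1971), Sec.~XIII.5.

\end{thebibliography}
\end{document}
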